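\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Kb}{\overline K}\newcommand{\Db}{\overline D}\newcommand{\OO}{\mathcal O}
\newcommand{\dg}{\widehat{\deg}}\newcommand{\hmu}{\widehat\mu}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\volchi}{\widehat{\mathrm{vol}}_\chi}
\newcommand{\supp}{\mathrm{supp}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\dv}{\mathrm{div}}
\newcommand{\val}{\mathrm{val}}\newcommand{\codim}{\operatorname{codim}}\newcommand{\bg}{\mathbf g}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{art}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

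\title[Hilbert--Samuel with unbounded slopes]{The Hilbert--Samuel formula for compactified $S$-metrized divisors with unbounded slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Cai proved a Hilbert--Samuel formula for compactified $S$-metrized divisors whose minimal slopes are linearly bounded below. We replace this hypothesis by a sharp summability condition. Without any hypothesis the formula is false, even for arithmetically nef divisors on the affine line. For toroidal singularities in characteristic zero, we prove it for the sections vanishing at the boundary with no condition on the slopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $\chi$-volume on projective varieties}
Let $\overline L$ be an ample line bundle with a continuous semipositive metric on a projective variety of dimension $d$ over a number field. The arithmetic Hilbert--Samuel theorem of Gillet--Soul\'e (see \cite{AB95,Zha95}) says that the Arakelov degree of $H^0(mL)$, with its sup-norms, is $\overline L^{d+1}m^{d+1}/(d+1)!+o(m^{d+1})$. Chen--Moriwaki \cite{CM22} proved this over adelic curves, and Luo \cite{Luo23} extended their result to semiample bundles.

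Boucksom--Chen \cite{BC11} showed that the normalized slopes of $H^0(mL)$ are asymptotically distributed like the values of a concave function on the Okounkov body. The degree is essentially the sum of the slopes. To recover it from the limit distribution one must control the very negative slopes, and the usual tool is a linear lower bound. For continuous metrics such bounds are the subject of \cite{Iko13,Luo22}, which we do not use. Ye \cite{Ye26} recently showed that a different concave transform, due to Yuan, need not compute the $\chi$-volume.

\subsection{The $\chi$-volume for singular metrics}
Yuan--Zhang \cite{YZ21} introduced adelic line bundles on quasi-projective varieties and computed the arithmetic volume of the nef ones. Their intersection numbers were extended by Burgos--Kramer \cite{BK24} and Cai--Gubler \cite{CG24}, and computed in the toric case by Peralta \cite{Per26}. Earlier, Berman--Freixas \cite{BF14} had proved a Hilbert--Samuel formula for finite energy metrics, using $L^2$-norms on adjoint bundles.

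The closest work to ours is that of Biswas--Cai \cite{BiC25}, which treats sup-norms. Let $\Db=(D,g)$ be a compactified $S$-metrized divisor on a $d$-dimensional normal quasi-projective variety $U$, with $D$ big. Let $V_m=H^0_+(U,m\Db)$ be the space of sections of $mD$ whose sup-norms are finite and dominated. Let $G=G_{\Db}$ be the concave transform on the interior of the Okounkov body $\Delta=\Delta(D)$. The formula in question is
\begin{equation}\label{HS}\tag{HS}
\lim_{m\to\infty}\frac{\dg(V_m)}{m^{d+1}/(d+1)!}=(d+1)!\int_{\Delta^\circ}G\,d\lambda .
\end{equation}
The upper limit of the left-hand sequence is denoted by $\volchi(\Db)$. Biswas--Cai prove two statements.
\begin{itemize}
\item \cite[Theorem 4.3.2]{BiC25}: \eqref{HS} holds if $\hmu_{\min}(V_m)\ge -Cm$.
\item \cite[Theorem 5.2.2]{BiC25}: the right-hand side of \eqref{HS} equals $(\Db^{d+1}\mid U)_S$ if $\Db$ is relatively nef, $D$ has an arithmetically nef Green function, and $S$ has the strong tensorial minimal slope property or the Minkowski property. Number fields and function fields of curves qualify.
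\end{itemize}
Under the hypotheses of the second statement, \eqref{HS} is thus the Hilbert--Samuel formula $\volchi(\Db)=(\Db^{d+1}\mid U)_S$. The linear bound is restrictive for singular metrics: the slopes of the lattices of cusp forms for $\mathrm{SL}_2(\Z)$ are not linearly bounded \cite{CGS18}.

\subsection{Main results}
A \emph{rate} is a non-increasing function $\eta\colon\N_{\ge1}\to(0,1]$ which tends to $0$ and for which $m\eta(m)$ is non-decreasing. Put $\upsilon=\vol(D)/d!$. We say that $D$ \emph{has rate $\eta$} if
\[
\dim H^0(U,mD)\ge\big(\upsilon-O(\eta(m))\big)m^d .
\]
Every $D$ has a rate. Indeed, a null sequence $\epsilon_n\in(0,1]$ is bounded by the rate $\eta(m)=\sup_n\epsilon_n\min\{1,n/m\}$.

\begin{mainthm}\label{thm:slopes}
Let $D$ be big of rate $\eta$. Suppose that $\hmu_{\min}(V_m)\ge -mf(m)$ for all large $m$, where $f\ge0$ is non-decreasing and
\begin{equation}\label{eq:series}
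\sum_{m\ge1}\eta(m)\big(f(m+1)-f(m)\big)<\infty .
\end{equation}
Then $G$ is integrable and \eqref{HS} holds.
\end{mainthm}

Constant $f$ gives the theorem of Biswas--Cai, and for every $D$ some unbounded $f$ is allowed.

We call $D$ \emph{toroidal} if the following data exist: a smooth projective model $X$ of a dense open $U_0\subset U$, whose boundary $B=B_1+\dots+B_r$ has simple normal crossings; and a positively homogeneous Lipschitz function $\Phi_0$ on $\R^r_{\ge0}$ such that
\[
\ord_PD=\Phi_0(\ord_PB_1,\dots,\ord_PB_r)
\]
for every prime divisor $P$ over $X$.

\begin{mainthm}\label{thm:rate}
If the big divisor $D$ comes from a projective model or is toroidal, then it has rate $1/m$. Hence, whatever the singularities of $g$, \eqref{HS} holds if $\hmu_{\min}(V_m)\ge-mf(m)$ with $f\ge 0$ non-decreasing and $\sum f(m)/m^2<\infty$. For instance, it suffices that $\hmu_{\min}(V_m)\ge -Cm^2/(\log m)^{1+\epsilon}$ for large $m$.
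\end{mainthm}

One would like to have \eqref{HS} with no hypothesis at all. This is false, and \eqref{eq:series} is the exact threshold.

\begin{mainthm}\label{thm:sharp}
Let $S$ be the adelic curve of $\Q$. Assume one of the following:
\begin{enumerate}
\item[(a)] $d\ge1$ and $\eta(m)=1/m$;
\item[(b)] $d\ge2$ and $\eta$ is a rate with $m^\kappa\eta(m)$ non-decreasing for some $\kappa<1$.
\end{enumerate}
Let $f\ge0$ be non-decreasing and such that the series \eqref{eq:series} diverges. Then there is an arithmetically nef compactified $\mathrm{YZ}$-divisor $\Db$ on $\mathbb A^d_\Q$, with $D$ big of rate $\eta$, such that $\hmu_{\min}(V_m)\ge-mf(m)$ for all $m\ge1$ and
\[
\volchi(\Db)=-\infty,\qquad\text{whereas}\qquad G\ge0,\quad(\Db^{d+1}\mid U)_S\ge0 .
\]
In case \textup{(a)}, $D$ is an ample divisor on $(\mathbb P^1)^d$.
\end{mainthm}

In particular, for $d\ge2$ no single unbounded $f$ works for all $D$ (Remark \ref{rem:sharp}).

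The counterexamples have deep and narrow wells near the boundary. Our last theorem replaces the slope condition by conditions on the Green function itself. Let $D$ be toroidal, choose adelic Green functions $g_i\ge0$ for the $B_i$, and put $\bg=(g_1,\dots,g_r)$. Write $O_S(1)$ for a quantity bounded by an integrable function of the place $\omega$. Let $c\ge0$ denote a function on $\Omega$ of integral $1$. We call $\Db$ \emph{toroidal} if, for some such $c$,
\[
g_\omega=\Phi_{c(\omega)}(\bg_\omega)+O_S(1)\quad\text{on }U_{0,\omega}^{\mathrm{an}},
\]
where $\Phi$ is Lipschitz on $\R^r_{\ge0}$ and $\Phi_t(w)=t\Phi(w/t)$ tends to $\Phi_0(w)$ as $t\to0$. This is an adelic version of the toroidal singularities of \cite{BBHJ22}, which occur for Siegel--Jacobi forms. We assume neither convexity nor positivity.

\begin{mainthm}\label{thm:toroidal}
Let $K$ have characteristic $0$, and let $D$ be big and toroidal. Then \eqref{HS} holds with $V_m$ replaced by its subspace $H^0(mD-Z)$ in each of the following cases.
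\begin{enumerate}
\item $\Db$ is toroidal, and $Z$ is any boundary divisor of a certain dense open $U'\subset U$. Here both sides may be $-\infty$.
\item $Z$ is a boundary divisor of $U$ with an adelic Green function $g_Z\ge0$, and
\[
g_\omega\ge\Phi_0(\bg_\omega)-c(\omega)\,\psi\big(g_{Z,\omega}/c(\omega)\big)-O_S(1),
\]
where $\psi$ is concave, non-decreasing and Lipschitz, $\psi(0)=0$, and $\int_0^\infty\psi'(t)^2dt<\infty$. The middle term is read as $0$ when $c(\omega)=0$.
\end{enumerate}
In both cases \eqref{HS} holds for $V_m$ itself if $\hmu_{\min}(V_m)\ge-o(m^2)$.
\end{mainthm}

The integral condition in (2) is sharp (Remark \ref{rem:sharp}). As an example, let $D$ be a big integral divisor on a smooth projective variety $X$ over a number field, let $Z$ be a reduced divisor, and let $U=X\setminus Z$. Suppose that $g$ differs from an adelic Green function on $X$ only at the archimedean places, by functions which tend to $-\infty$ along $Z$ and are $O((1+g_Z)^\theta)$ for some $\theta<1/2$. Then $V_m=H^0(X,mD-Z)$, so \eqref{HS} holds with no condition on the slopes. The Petersson metric on a modular curve of level $\ge3$ is of this kind.

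Theorems \ref{thm:slopes} and \ref{thm:rate} are proved in \S\ref{sec:slopes}, Theorem \ref{thm:sharp} in \S\ref{sec:counter}, and Theorem \ref{thm:toroidal} in \S\ref{sec:toroidal}. We do not prove sharpness for borderline rates such as $(1+\log m)/m$, nor Theorem \ref{thm:toroidal} in positive characteristic.

\subsection*{Notation}
Our terminology is that of \cite{BiC25}. The proper adelic curve $S=(K,\Omega,\mathcal A,\nu)$ satisfies the standing assumptions of \cite[\S4]{BiC25}: $\nu(\Omega_\infty)<\infty$; some set has finite positive measure; $\mathcal A$ is discrete or $K$ is countable; and the tensorial minimal slope property holds. Varieties are geometrically integral and $d\ge1$.

Sections are rational functions, and $s\in H^0(mD)$ has norm $\|s\|_\omega=\sup|s|e^{-mg_\omega}$. Norms at non-archimedean places are ultrametric. Subspaces and quotients carry the induced norms. We write $x_+=\max\{x,0\}$ and $O_S(m)=m\cdot O_S(1)$. The letter $C$ denotes constants independent of $m$.

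\section{Slopes of adelic vector bundles}

\subsection{Known results}

\begin{art}\label{facts:E}
Let $E$ be an adelic vector bundle of rank $r$. Its Harder--Narasimhan filtration $F^tE$ is the sum of the subspaces of minimal slope $\ge t$. The jumps are $\hmu_1\ge\dots\ge\hmu_r=\hmu_{\min}(E)$. By definition, a vector with $\int\log\|s\|_\omega\,d\nu\le t$ lies in $F^{-t}E$, and the slopes of $F^tE$ are the first $\dim F^tE$ slopes of $E$.

By \cite[4.3.10, 4.3.13, 4.3.50--4.3.52]{CM20}, the following hold up to errors $O(r\log r)$, with constants depending only on $S$:
\[
\dg E=\dg E'+\dg(E/E'),\qquad \dg E=\sum\hmu_i,\qquad \dg_+E=\sum(\hmu_i)_+ .
\]
\end{art}

\begin{art}\label{facts:V}
Let $D$ be big. We use the following facts from \cite[3.5.3, 3.5.4, 4.2.1, 4.2.5, 4.3.1--4.3.3]{BiC25} and the proofs given there. Let $\val\colon\Kb(U)^\times\to\Z^d$ be the flag valuation. For a subspace $E\subset K(U)$, write $\val(E)=\val(E_{\Kb}\setminus0)$.
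\begin{enumerate}
\item We have $\dim E=\#\val(E)$ and $\val(H^0(mD))\subset m\Delta$. So $\dim H^0(mD)\le\upsilon m^d+O(m^{d-1})$. Moreover $\dim V_m\sim\upsilon m^d$.
\item The algebra $V_\bullet$ contains an ample series. In particular $V_k\ne0$ for large $k$, and some $\val(V_n)$ contains a translate of $\{0,e_1,\dots,e_d\}$.
\item $F^aV_m\cdot F^bV_n\subset F^{a+b-C\log(m+n)}V_{m+n}$ for $m,n\ge1$.
\item $\hmu_1(V_m)\le Cm$, and $m^{-d}\sum_i\delta_{\hmu_i(V_m)/m}$ converges weakly to $G_*d\lambda$.
\item $H^0(mD-Z)\subset V_m$ for every boundary divisor $Z$. Shrinking $U$ changes neither $V_m$ nor its norms.
\end{enumerate}
Finally, $D$ dominates a big model divisor. So for each model divisor $N$ we have $H^0(kD-N)\neq0$ for some $k\ge 1$.
\end{art}

The next lemma is a standard slope inequality.

\begin{lemma}\label{lem:forms}
Let $\operatorname{char}K=0$, let $\ell_j\colon E\to\Kb$ be $K$-linear maps, and let $b$ be integrable. Suppose that $\log|\ell_j(s)|\le\log\|s\|_\omega+b(\omega)$ for all $j$, all $\omega$, all $s\in E\otimes K_\omega$ and all $K$-embeddings $\Kb\to\overline{K_\omega}$. Let $q$ be the rank of $Q=E/\bigcap\ker\ell_j$. Then $\dg Q\le q\int b\,d\nu+O(q\log q)$.
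\end{lemma}
\begin{proof}
The Galois conjugates of the $\ell_j$ satisfy the same bound and span the dual of $Q_{\Kb}$. Choose a basis among them. Its wedge product is a non-zero linear form on $\det Q$ of norm at most $e^{qb(\omega)}$, times $q!$ if $\omega$ is archimedean. Apply the product formula over a finite extension of $K$.
\end{proof}

\subsection{The tail of the slopes}
For $t\in\R$ put
\[
\tau(E,t)=\sup_Q\big(-\dg Q-t\dim Q\big),\qquad \dg_+(E,t)=\sup_{E'}\big(\dg E'+t\dim E'\big),
\]
where $Q$ runs over the quotients and $E'$ over the subspaces of $E$. Apply \ref{facts:E} after rescaling the norms. Up to $O(r\log r)$ we get $\dg_+(E,t)=\sum(\hmu_i+t)_+$ and
\begin{equation}\label{eq:tail}
\tau(E,t)=\sum(-\hmu_i-t)_+,\qquad \dg E=\dg_+(E,t)-tr-\tau(E,t).
\end{equation}
A sequence $(E_m)$ of rank $O(m^d)$ is \emph{uniformly integrable} if
\[
\lim_{T\to\infty}\limsup_{m\to\infty}\tau(E_m,Tm)/m^{d+1}=0 .
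\]
For $b\ge0$, a subspace $E'\subset E$ is \emph{$b$-controlled} if every subspace $E''\subset E$ satisfies $\dg Q\le b\dim Q$, where $Q=E''/(E''\cap E')$.

\begin{lemma}\label{lem:subspace}
Let $E'\subset E$ be $b$-controlled of codimension $q$, and let $t\ge0$. Then, up to $O(r\log r)$,
\[
\tau(E',t)\le\tau(E,t)+(b+t)q,\qquad 0\le\dg_+(E,t)-\dg_+(E',t)\le(b+t)q .
\]
\end{lemma}
\begin{proof}
For $N\subset E'$, additivity gives $\dg(E'/N)\ge\dg(E/N)-bq$. For $E''\subset E$, it gives $\dg(E''\cap E')\ge\dg E''-bq$. In both cases the ranks differ by at most $q$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $E_m\subset V_m$ be $Cm$-controlled of codimension $o(m^d)$, for instance $E_m=V_m$. If $\int G=-\infty$, then $\dg E_m/m^{d+1}\to-\infty$. If $(E_m)$ is uniformly integrable, then $G$ is integrable and $\dg E_m/m^{d+1}\to\int G$.
\end{proposition}
\begin{proof}
By \eqref{eq:tail}, Lemma \ref{lem:subspace} and \ref{facts:V}(4), for each $T\ge0$ we have
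\[
\frac{\dg E_m}{m^{d+1}}=\int\max\{G,-T\}\,d\lambda-\frac{\tau(E_m,Tm)}{m^{d+1}}+o(1).
\]
Since $\tau\ge0$, both claims follow by letting $m\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $E$ and $E'$ be two adelic vector bundle structures on the same space of rank $r$. Let $(E^u)_{u\ge0}$ be an increasing exhaustive filtration, let $b$ be integrable, and let $c\ge0$ have integral $1$. Suppose that
\[
\log\|s\|'_\omega\le\log\|s\|_\omega+u\,c(\omega)+b(\omega)\qquad(s\in E^u\otimes K_\omega).
\]
Then for $u_0\ge0$,
\[
\tau\Big(E',\,t+u_0+\int b\,d\nu\Big)\le\tau(E,t)+\int_{u_0}^\infty\codim E^u\,du+O(r\log r).
\]
\end{lemma}
\begin{proof}
Let $u_1\le\dots\le u_r$ be the jumps of the filtration, and fix $\omega$. Choose a basis $(e_i)$ of $E\otimes K_\omega$, adapted to the filtration, with $\|\sum x_ie_i\|_\omega\ge\theta\max|x_i|\|e_i\|_\omega$. At a non-archimedean place $\theta$ can be arbitrarily close to $1$. At an archimedean place we can take $\theta=1/r$, by John's ellipsoid and Gram--Schmidt.

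Let $Q$ be a quotient of rank $q$. Write a generator $\xi$ of $\det Q$ as the image of $s_1\wedge\dots\wedge s_q$, and expand the $s_j$ in the basis. This gives
\[
\|\xi\|'_\omega\le\theta^{-q}\prod_j\|s_j\|_\omega\cdot\exp\Big(qb(\omega)+c(\omega)\max_{\#I=q}\sum_{i\in I}u_i\Big),
\]
with an extra factor $r^q$ at archimedean places. The maximum is at most
\[
qu_0+\sum_i(u_i-u_0)_+=qu_0+\int_{u_0}^\infty\codim E^u\,du .
\]
Take the infimum over the $s_j$ and integrate over $\Omega$.
\end{proof}

\section{Hilbert--Samuel under a growth condition on the slopes}\label{sec:slopes}

\subsection{Doubling}

\begin{lemma}\label{lem:doubling}
There is $k_0\ge1$ such that, if $n\ge1$ and $m-2n\in\{k_0,k_0+1\}$, then
\[
\dim F^{2a-C\log m}V_m\ge2^d\dim F^aV_n\qquad\text{for all }a\in\R .
\]
\end{lemma}
\begin{proof}
By \ref{facts:V}(2), there is $k_0$ such that $\val(V_k)$ contains a translate of $\{0,1\}^d$ for all $k\ge k_0$. Choose $2^d$ elements $u$ of $V_{m-2n,\Kb}$ with these valuations. Choose $\dim F^aV_n$ elements $s$ of $(F^aV_n)_{\Kb}$ with distinct valuations.

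The products $s^2u$ have valuations $2\val(s)+\val(u)$. These are pairwise distinct, because $\val(u)$ is determined by its class modulo $2$. By \ref{facts:V}(3), the products lie in $(F^{2a-C\log m}V_m)_{\Kb}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Put $r_n=\dim V_n$. By \ref{facts:V}, there is $k$ such that $H^0((n-k)D)$ embeds in $V_n$. Hence $r_n\ge(\upsilon-C\eta(n))n^d$.

Fix $N>k_0$ so large that the slope bound holds from $N$ on, and let $m\ge N$. Define $m_0=m$ and $m_{j+1}=\lfloor(m_j-k_0)/2\rfloor$. Let $J$ be the last index with $m_J\ge N$. Then $m_J\le3N$, and for $1\le j\le J$,
\[
m_{j-1}\le3m_j,\qquad 2^jm_j\le m\le2^j(m_j+k_0+1).
\]
The constants below do not depend on $N$.

\medskip\noindent
Step 1: \emph{For $1\le j\le J$, at most $C_2\,\eta(m_j)m^d$ slopes of $V_m$ are smaller than $-m(f(m_j)+C_1)$.}

\smallskip
Start from $V_{m_j}=F^{-m_jf(m_j)}V_{m_j}$ and apply Lemma \ref{lem:doubling} $j$ times. We get $\dim F^aV_m\ge2^{jd}r_{m_j}$, where
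\[
a=-2^jm_jf(m_j)-C\sum_{i<j}2^i\log m_i\ \ge\ -m\Big(f(m_j)+C\sum_{i<j}\frac{\log m_i}{m_i}\Big).
\]
The last sum is bounded because $m_i\ge2m_{i+1}$. Moreover
\[
\frac{r_m-2^{jd}r_{m_j}}{m^d}\le\upsilon+\frac Cm-\Big(\frac{m_j}{m_j+k_0+1}\Big)^d\frac{r_{m_j}}{m_j^d}\le C_2\,\eta(m_j),
\]
since $1/m\le1/m_j\le\eta(m_j)/\eta(1)$.

\medskip\noindent
Step 2: \emph{The sequence $(V_m)$ is uniformly integrable.}

\smallskip
Let $n(t)$ be the number of slopes of $V_m$ smaller than $-m(t+C_1)$. It vanishes for $t\ge f(m_0)$. With $T=f(3N)+C_1$, Step 1 gives
\[
\sum_i(-\hmu_i-Tm)_+\le m\int_{f(m_J)}^\infty n(t)\,dt\le C_2m^{d+1}\sum_{j=1}^J\eta(m_j)\big(f(m_{j-1})-f(m_j)\big).
\]
For $m_j\le n<m_{j-1}$ we have $\eta(m_j)\le n\eta(n)/m_j\le3\eta(n)$. So the last sum is at most $3\sum_{n\ge N}\eta(n)(f(n+1)-f(n))$, which tends to $0$ as $N\to\infty$.

Proposition \ref{prop:criterion} now gives the theorem.
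\end{proof}

\subsection{The rate of model divisors and toroidal divisors}
The next lemma is a Frobenius argument of a kind familiar from Hilbert--Kunz theory. A related inequality for blow-ups of projective space is in \cite{DH26}.

\begin{lemma}\label{lem:frobenius}
Let $Y$ be a normal projective variety of dimension $d$ over an algebraically closed field, smooth if the characteristic is $0$. Let $z_1,\dots,z_d$ be a separating transcendence basis of its function field. Let $H$ be a divisor which dominates the sum of the polar divisors of the $z_i$. Then every Cartier divisor $N$ satisfies
\[
h^0(Y,K_Y+N+H)\ge\vol(N)/d!.
\]
\end{lemma}
\begin{proof}
Suppose first that the characteristic is $p>0$, and let $q=p^e$. Each $s\in H^0(qN)$ is uniquely a sum $\sum_\beta s_\beta^qz^\beta$ over $\beta\in\{0,\dots,q-1\}^d$. Put $\xi=dz_1\wedge\dots\wedge dz_d$, and choose a fixed effective Cartier divisor $R$ with $\dv(\xi)+R\ge0$.

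The $e$-th iterate of the Cartier operator sends $s\,z^{(q-1,\dots,q-1)-\beta}\xi$ to $s_\beta\xi$. On the smooth locus it maps $\omega_Y(q(N+H))$ to $\omega_Y(N+H)$. So $s\mapsto(s_\beta\xi)_\beta$ is a semilinear injection
\[
H^0(qN-R)\longrightarrow H^0(\omega_Y(N+H))^{\oplus q^d}.
\]
Since $h^0(qN-R)=h^0(qN)-O(q^{d-1})$, the claim follows as $q\to\infty$.

In characteristic $0$, spread the data out over a finitely generated ring and specialize to a general closed point. The number $h^0(K_Y+N+H)$ is unchanged. By semicontinuity no $h^0(nN)$ decreases, so neither does the volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $D$ come from a normal projective model $X$. Since $H^0(kD)\ne0$ for all large $k$, it is enough to consider the $n$ for which $nD$ is Cartier. Let $Y$ be the normalization of $X_{\Kb}$, or a resolution in characteristic $0$. Then $h^0(Y,nD)-h^0(X,nD)=O(n^{d-1})$. Choose $k$ with $kD$ Cartier and $H^0(Y,kD-K_Y-H)\neq0$. Lemma \ref{lem:frobenius} gives $h^0(Y,(n+k)D)\ge\upsilon n^d$, as required.

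Let $D$ be toroidal, and choose the $z_i$ and $H$ on $X$. Given $n$, choose a rational piecewise linear function between $n\Phi_0(w)$ and $n\Phi_0(w)+\sum w_i$. It defines a $\Q$-divisor $L$ on a smooth toroidal modification $\pi\colon Y\to X$, with $nD\le L\le nD+B$. The reduced boundary of $Y$ satisfies $K_Y+B_Y=\pi^*(K_X+B)$. Hence
\[
K_Y+\lceil L\rceil+\pi^*H\le nD+N_0,\qquad N_0=K_X+2B+H .
\]
By Lemma \ref{lem:frobenius}, $\dim H^0(nD+N_0)\ge\upsilon n^d$. As $H^0(kD-N_0)\ne0$ for some $k$, we again get $\dim H^0((n+k)D)\ge\upsilon n^d$.

For $\eta(m)=1/m$, summation by parts turns \eqref{eq:series} into $\sum f(m)/m^2<\infty$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $K=\Q$. For a concave non-decreasing $\psi$ on $[0,\infty)$ with $\psi(0)=0$, put $\psi^*(\epsilon)=\sup_{t\ge0}(\psi(t)-\epsilon t)$. If $\psi$ is Lipschitz, then $\psi^*(\epsilon)=\int(\psi'-\epsilon)_+dt$. Therefore
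\begin{equation}\label{eq:energy}
\int_0^\infty\psi^*(\epsilon)\,d\epsilon=\frac12\int_0^\infty\psi'(t)^2\,dt .
\end{equation}
Call $\psi$ \emph{admissible} if moreover $\psi'\le1/2$, $\psi(t)=o(t)$, and \eqref{eq:energy} is infinite. An admissible $\psi$ is unbounded.

\subsection{Green functions with wells}
Fix an admissible $\psi$ and positive integers $N_1<N_2<\cdots$. For $x\in\mathbb C$ write $t=\log^+|x|$. Let $\rho_k=2^{-k-1}/(k+1)$, so that $\sum_{k\ge1}(k+1)\rho_k=1/2$. For $0\le n\le\infty$ define
\[
u_k(x)=\max\Big\{\frac{\rho_k}{N_k}\log\big|(e^{-k}x)^{N_k}-1\big|,\,-\psi(k)\Big\},\qquad
\varphi_n=1+t+\sum_{k=1}^{n}(u_k-\rho_kt).
\]
We extend $\varphi_n$ to the finite places by $\varphi_{n,p}=\log^+|x|_p$.

\begin{lemma}\label{lem:wells}
At the archimedean place:
\begin{enumerate}
\item $0\le t-\psi(t)\le\varphi_n\le t+2$, and $\varphi_n\ge t-\psi(n)$ for finite $n$;
\item $\varphi_n(e^k\zeta)\le k-\psi(k)+2$ if $1\le k\le n$ and $\zeta^{N_k}=1$;
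\item $|\varphi_\infty-\varphi_n|\le(2^{-n}+\psi(n)/n)(t+1)$ for $1\le n<\infty$.
\end{enumerate}
For finite $n$, the family $\varphi_n$ is a continuous semipositive Green function for $[\infty]$ on $\mathbb P^1$, and all algebraic points have non-negative height.
\end{lemma}
\begin{proof}
We always have $u_k-\rho_kt\le\rho_k$. If $|t-k|\ge1/2$, then $y=e^{-k}x$ satisfies $|y^{N_k}-1|\ge e^{-1}\max\{1,|y|\}^{N_k}$, and so $u_k-\rho_kt\ge-(k+1)\rho_k$. For a given $x$, at most one $k$ has $|t-k|<1/2$. For this $k$,
\[
u_k-\rho_kt\ge-(k+1)\rho_k-\psi(k),\qquad \psi(k)\le\psi(t)+1/4,
\]
and $\psi(k)\le(t+1)\psi(n)/n$ if $k>n$. Summing over $k$ gives (1) and (3). Claim (2) follows from $u_k(e^k\zeta)=-\psi(k)$.

For finite $n$, the function $\varphi_n$ is subharmonic and invariant under conjugation. The difference $\varphi_n-t$ extends continuously to $\infty$ with value $1-\sum_{k\le n} k\rho_k>0$, and this value is the height of $\infty$. The other heights are non-negative because $\varphi_n\ge0$ at every place.
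\end{proof}

\begin{art}\label{art:nef}
A semipositive model divisor whose height is non-negative at all algebraic points is $S$-nef. To see this, add a small multiple of an $S$-ample divisor and apply Zhang's theorem of successive minima \cite[Theorem 5.2]{Zha95} to every subvariety.

A continuous semipositive Green function on $\mathbb P^1(\mathbb C)$ is a uniform limit of larger smooth semipositive ones. So, by Lemma \ref{lem:wells}, $([\infty],\varphi_\infty)$ is a limit of $S$-nef model divisors in the boundary topology of $\mathbb A^1$. It is therefore an arithmetically nef compactified $\mathrm{YZ}$-divisor.
\end{art}

\subsection{The two divisors}
Let $x,y_2,\dots,y_d$ be the coordinates on $U=\mathbb A^d$, and put $h_\omega=\sum_l\log^+|y_l|_\omega$.

\begin{proposition}\label{prop:examples}
In both cases of Theorem \ref{thm:sharp}, there is an arithmetically nef compactified $\mathrm{YZ}$-divisor $\Db$ on $U$, with $D$ big of rate $\eta$, which has the following properties.
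\begin{enumerate}
\item $V_m=\bigoplus_{0\le j<m}x^jV_{m,j}$, where $V_{m,j}$ is a space of polynomials of degree $\le m$ in each $y_l$ and does not depend on $(N_k)$. For each $\epsilon>0$ and all large $m$, we have $\dim V_{m,j}\ge m^{d-1}/3$ whenever $j\le(1-\epsilon)m$.
\item $g_p\le0$ at the Gauss point for every prime $p$. If all $|y_l|=1$, then $g_\infty\le4$ for $|x|=1$, and $g_\infty\le k-\psi(k)+4$ for $(e^{-k}x)^{N_k}=1$.
\item $\hmu_{\min}(V_m)\ge-2m\,\psi^*(\eta(m)/8)$.
\end{enumerate}
\end{proposition}

We first record a consequence of (2). Let $s$ be a polynomial of degree $\le m$ in $x$. Let $s_\alpha$ be its coefficient at a monomial of degree $j$ in $x$, and put $\epsilon_\alpha=1-j/m$. If $N_k>m$, average over $(e^{-k}x)^{N_k}=1$ and $|y_l|=1$ to get
\[
\log|s_\alpha|\le\log\|s\|_\infty-m\big(\psi(k)-\epsilon_\alpha k-4\big).
\]
This also holds for $k=0$, by Cauchy's inequality. Let $k(m)$ be the least $k$ with $N_k>m$. Optimizing over $k=0$ and $k\ge k(m)$ gives
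\begin{equation}\label{eq:coefficient}
\log|s_\alpha|\le\log\|s\|_\infty-m\big(\psi^*(\epsilon_\alpha)-\psi(k(m))-5\big),\qquad |s_\alpha|_p\le\|s\|_p .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
In case (a), take $g=\varphi_\infty(x)+h$. It is arithmetically nef by \ref{art:nef}, and (2) follows from Lemma \ref{lem:wells}. The space $H^0(mD)$ consists of the polynomials of degree $\le m$ in each variable. Since $\psi^*(0)=\infty$, those of degree $m$ in $x$ have infinite norm by \eqref{eq:coefficient}. A monomial of degree $j<m$ in $x$ has norm $\le1$ at the primes and norm $\le\exp(m\psi^*(1-j/m))$ at infinity. This gives (1) and (3).

Now consider case (b), and write $y=y_2$. For $i\ge1$, let $\delta_i$ be the largest integral power of $2$ not exceeding $\eta(2^i)$, and let $\delta_0=1$. Put
\[
\lambda_i=1-\delta_i,\qquad k_i=\max\{k\in\N:\psi(k)\ge\delta_ik\}.
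\]
Then $k_i\to\infty$, and $\psi(k_i)\le2\psi(k_i)-\delta_ik_i\le2\psi^*(\delta_i/2)$. For $i\ge1$ put
\[
P_i=y^{2^i}+1,\qquad p_{i,\omega}=\log|P_i|_\omega-2^i\log^+|y|_\omega,\qquad a_i(\lambda)=\frac{(\lambda-\lambda_i)_+}{2\cdot4^i}.
\]
The $P_i$ are pairwise coprime, $p_{i,\omega}\le\log^+|2|_\omega$, and $\sum2^ia_i\le1/2$ on $[0,1]$. Define
\[
\gamma_{n,\omega}=\lambda_n\varphi_{k_n,\omega}(x)+\sum_{1\le i<n}a_i(\lambda_n)\,p_{i,\omega}+h_\omega+\log^+|2|_\omega,\qquad g=\sup_{n\ge0}\gamma_n .
\]

\medskip\noindent
Step 1: \emph{The family $g$ defines an arithmetically nef compactified $\mathrm{YZ}$-divisor.}

\smallskip
Smooth $\varphi_{k_n}$ and $h$ from above at the archimedean place, and fix $n_0$. For sufficiently divisible $q$ and $n\le n_0$, the family $q\gamma_n$ then comes from a semipositive hermitian divisor $\mathcal D_n$ on $(\mathbb P^1_\Z)^d$ with non-negative heights. Indeed, up to a principal divisor and a positive constant, it is a non-negative combination of pull-backs of such divisors from $\mathbb P^1_\Z$.

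Blow up the fractional ideal $\sum_{n\le n_0}\OO(\mathcal D_n)$. It is trivial on $U$, because $\mathcal D_n\le\mathcal D_0=0$ there. On the blow-up it becomes a line bundle which is a quotient of $\bigoplus\OO(\mathcal D_n)$. With the quotient metric, this bundle is semipositive and has non-negative heights. So it is $S$-nef by \ref{art:nef}. Its Green function is $q\max\gamma_n$ at the primes and $\frac12\log\sum e^{2q\gamma_n}$ at infinity. Letting $q\to\infty$ and removing the smoothing, we see that $\max_{n\le n_0}\gamma_n$ is a uniform limit of $S$-nef model Green functions.

By Lemma \ref{lem:wells}(1) and (3), there are $\epsilon_n\to0$ such that
\[
\gamma_{n',\omega}\le\gamma_{n,\omega}+\epsilon_n\big(\log^+|x|_\omega+\log^+|2|_\omega\big)\qquad(n'>n).
\]
The same formulas, read for absolute values trivial on $\Q$, describe the underlying divisors. Hence the maxima converge in the boundary topology.

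\medskip\noindent
Step 2: \emph{Property \textup{(2)} holds.}

\smallskip
Let $(e^{-k}x)^{N_k}=1$. If $k\le k_n$, then $\lambda_n\varphi_{k_n}(x)\le k-\psi(k)+2$ by Lemma \ref{lem:wells}(1) and (2). If $k>k_n$, then $\psi(k)<\delta_nk$, and so $\lambda_n\varphi_{k_n}(x)\le\lambda_n(k+2)\le k-\psi(k)+2$. When all $|y_l|=1$, the other terms of $\gamma_n$ contribute at most $2\log2$. The remaining assertions of (2) are immediate.

\medskip\noindent
Step 3: \emph{Put $Q_{m,j}=\prod_iP_i^{\lceil ma_i(j/m)\rceil}$ for $j<m$. Then $V_m=H^0(mD)$, and $V_{m,j}$ consists of the multiples of $Q_{m,j}$ of degree $\le m$ in each $y_l$. Property \textup{(3)} holds.}

\smallskip
A section $s\in H^0(mD)$ is a polynomial of degree $\le m$ in each variable. Let $\zeta$ be a root of $P_i$. Consider the monomial valuation with weight $-1$ on $x$, weight $2\cdot4^i$ on $y-\zeta$, and weight $0$ on the other variables. The order of $D$ along it is
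\[
\sup_n\big(\lambda_n-(\lambda_n-\lambda_i)_+\big)=\lambda_i .
\]
So if $x^j(y-\zeta)^l$ occurs in $s$, then $l\ge ma_i(j/m)$. Thus the coefficient of $x^j$ is divisible by $Q_{m,j}$ for $j<m$. The coefficient of $x^m$ is divisible by all the $P_i$, so it vanishes.

Conversely, let $s$ be the product of $x^jQ_{m,j}$ and a monomial in the $y_l$, of degree $\le m$ in each variable. Let $\iota$ be the least integer with $2^\iota>m$. Since $\deg Q_{m,j}\le m$, we have $j/m\le\lambda_\iota$. So $j/m\in[\lambda_{n-1},\lambda_n]$ for some $1\le n\le\iota$, and all the $a_i$ are affine on this interval. Compare $g$ with the corresponding convex combination of $\gamma_{n-1}$ and $\gamma_n$. By Lemma \ref{lem:wells}(1), at the archimedean place
\begin{align*}
mg+m\psi(k_\iota)&\ge j\log^+|x|+\sum_{i<\iota}ma_i(j/m)\,p_i+mh+m\log^+|2|\\
&\ge\log|s| .
\end{align*}
For non-archimedean absolute values the same holds without the term $m\psi(k_\iota)$. Hence $s\in V_m$, and $\hmu_{\min}(V_m)\ge-m\psi(k_\iota)$. Since $\delta_\iota\ge\eta(2m)/2\ge\eta(m)/4$, this proves (3).

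\medskip\noindent
Step 4: \emph{The dimension estimates hold.}

\smallskip
We have $\dim V_{m,j}=(m+1-\deg Q_{m,j})_+(m+1)^{d-2}$. Put $\ell=1-\sum2^ia_i\ge1/2$. Then
\[
0\le\deg Q_{m,j}-m\big(1-\ell(j/m)\big)\le\sum_{i:\,\lambda_i<j/m}2^i .
\]
For $j\le(1-\epsilon)m$ the right-hand side is bounded, which completes (1). Now sum over $j$, treating separately the at most $m\delta_\iota+1$ indices $j>m\lambda_\iota$. We get
\[
\frac{\dim V_m}{m^d}=\int_0^1\ell\,d\lambda+O\Big(\frac1m+\delta_\iota+\frac1m\sum_{2^i\le m}2^i\delta_i\Big).
\]
The error is $O(\eta(m))$, because $2^i\delta_i\le2^{i(1-\kappa)}m^\kappa\eta(m)$ for $2^i\le m$. So $D$ is big of rate $\eta$.
\end{proof}

\subsection{The $\chi$-volume}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $\epsilon>0$ put
\[
\chi(\epsilon)=\frac12\sum_{n\ge1}\big(f(n+1)-f(n)\big)\Big(1-\frac{8\epsilon}{\eta(n)}\Big)_+,\qquad
\psi(t)=\inf_{\epsilon>0}\big(\epsilon t+\chi(\epsilon)\big).
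\]
The function $\chi$ is finite, convex and non-increasing, and it vanishes for $\epsilon\ge1/8$. Its integral is $1/32$ times the divergent series \eqref{eq:series}. By Legendre duality $\psi^*=\chi$, so $\psi$ is admissible. Moreover $2\psi^*(\eta(m)/8)\le f(m)$.

Hence the divisor of Proposition \ref{prop:examples} satisfies the required slope bound, for every choice of $(N_k)$. By \cite[Proposition 5.1.3]{BiC25}, it has $G\ge0$ and $(\Db^{d+1}\mid U)_S\ge0$.

We now choose $(N_k)$. Pick a set $\Lambda_m$ of monomials whose coefficients form a basis of $V_m^\vee$. It contains $\dim V_{m,j}$ monomials of degree $j$ in $x$. Define
\[
\sigma_m=m^{-d}\min\Big\{\sum_{\alpha\in\Lambda}\psi^*(\epsilon_\alpha):\ \Lambda\subset\Lambda_m,\ \#(\Lambda_m\setminus\Lambda)\le m^{d-1/2}\Big\}.
\]
This number does not depend on $(N_k)$. By Proposition \ref{prop:examples}(1),
\[
\liminf_m\sigma_m\ge\frac13\int_\epsilon^1\min\{\psi^*,T\}\qquad\text{for all }\epsilon,T>0 .
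\]
So $\sigma_m\to\infty$. Choose the $N_k$ so that $\sigma_m\ge2^d\psi(k+1)+k$ for all $m\ge N_k$.

Let $E_m\subset V_m$ be any subspace of codimension $\le m^{d-1/2}$. One of the sets $\Lambda$ above gives a basis of $E_m^\vee$. Bound its determinant by \eqref{eq:coefficient} and apply the product formula. For $N_k\le m<N_{k+1}$ we have $k(m)=k+1$, and hence
\[
\frac{\dg E_m}{m^{d+1}}\le-\sigma_m+2^d\psi(k+1)+C\le-k+C .
\]
Thus $\dg E_m/m^{d+1}\to-\infty$. The case $E_m=V_m$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
(1) Let $f$ be unbounded. Choose $n_1<n_2<\cdots$ with $f(n_{j+1})-f(n_j)\ge j+1$, and put $\eta(m)=\sup_jj^{-1}\min\{1,\sqrt{n_j/m}\}$. This rate satisfies (b), and \eqref{eq:series} diverges. So for $d\ge2$ the dependence of Theorem \ref{thm:slopes} on $D$ cannot be avoided.

(2) In case (a), the construction works for every admissible $\psi$, and $g_\infty\ge t-\psi(t)+h$. The proof applies to all subspaces of codimension $O(m^{d-1})$, hence to $H^0(mD-Z)$. Every concave non-decreasing Lipschitz $\psi$ with $\psi(0)=0$ and $\int\psi'^2=\infty$ dominates an admissible function, namely a small multiple of $\psi$ or of $\sqrt{1+t}-1$. So the integral condition in Theorem \ref{thm:toroidal}(2) is sharp.
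\end{remark}

\section{Hilbert--Samuel for toroidal singularities}\label{sec:toroidal}

In this section we work under the hypotheses of Theorem \ref{thm:toroidal}.

\subsection{Choice of a model}

\begin{art}\label{art:model}
Choose a dense affine open $U_1\subset U_0$ and a boundary divisor $Z_1$ of $U_1$. For a small rational $\epsilon>0$, choose $0\neq s_0\in H^0(k_0(D-2\epsilon Z_1))$ with $k_0\ge1$, and a model divisor $D'$ with $D-\epsilon Z_1\le D'\le D$. Put $U'=U_1\setminus\{s_0=0\}$. This is the open set of Theorem \ref{thm:toroidal}(1).

The divisor $\dv(s_0)+k_0D'$ dominates $k_0\epsilon Z_1$, and it is a boundary divisor of $U'$. So for every model divisor $N$ supported outside $U'$,
\begin{equation}\label{eq:unit}
s_0^e\in H^0(ek_0D-N)\quad\text{for some }e\ge1 .
\end{equation}

By Hironaka's theorem, $U'$ has a smooth projective model with simple normal crossings boundary which dominates $X$ and carries $Z$. Since $U'$ is affine, we can arrange that the boundary is the support of an effective ample divisor. The old $B_i$ pull back to non-negative combinations of the new components. Two adelic Green functions of one divisor differ by $O_S(1)$. So our hypotheses persist on the new model.

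We may therefore assume that $U=U'=X\setminus B$ and $Z=\sum\gamma_iB_i$. In case (1) all $\gamma_i$ are positive, and we normalize $\Phi(0)=0$. In case (2) we put $\Phi(w)=\Phi_0(w)-\psi(\langle\gamma,w\rangle)$. In both cases
\begin{equation}\label{eq:lower}
g_\omega\ge\Phi_{c(\omega)}(\bg_\omega)-O_S(1).
\end{equation}

Fix a very ample $A=\sum a_iB_i$ with all $a_i\ge1$. Take it so large that each $A-B_i$ is globally generated, $A\ge D$, and $g\le g_A+O_S(1)$, where $g_A=\sum a_ig_i$. The \emph{reference norms} on $H^0(mA)$ are $\|s\|^0_\omega=\sup|s|e^{-mg_{A,\omega}}$. On $V_m$ we have $\log\|\cdot\|^0_\omega\le\log\|\cdot\|_\omega+O_S(m)$.
\end{art}

\begin{art}\label{art:strata}
For each $I\subset\{1,\dots,r\}$, choose in each component of $(\bigcap_{i\in I}B_i)_{\Kb}$ a point $p$ lying on no other $B_i$. At each of these finitely many points, choose $t_0,\dots,t_d\in H^0(A)_{\Kb}$ such that $t_0$ generates $\OO(A)$ at $p$, and the $z_j=t_j/t_0$ are parameters at $p$ which include an equation of each $B_i$, $i\in I$.

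Every $s\in\OO(U_{\Kb})$ has a Laurent expansion $\sum s_{p,\alpha}z^\alpha$, with support $\supp_p(s)\subset\Z^d$. Let $\sigma_p=\R^I_{\ge0}\subset\R^r_{\ge0}$. We view $w\in\sigma_p$ also as a vector of $\R^d$, with weight $0$ on the coordinates that are not boundary equations. The monomial valuation
\[
v_{p,w}(s)=\min\{\langle\alpha,w\rangle:\alpha\in\supp_p(s)\}
\]
depends only on the stratum and on $w$, and not on the point or the parameters. Every divisorial valuation dominates, on $\OO(U_{\Kb})$, a monomial valuation with the same values on the $B_i$ \cite[\S\S3--4]{JM12}. Hence
\begin{equation}\label{eq:sections}
H^0\Big(mD-\sum n_iB_i\Big)=\{s\in\OO(U):v_{p,w}(s)+m\Phi_0(w)\ge\langle n,w\rangle\ \text{for all }p,w\}.
\end{equation}

A subspace of $H^0(mA)$ is \emph{monomial} if, for some function $\phi$ on $\R^r_{\ge0}$, it is defined by the conditions $v_{p,w}(s)\ge\phi(w)$ for all $p$ and all $w\in\sigma_p$. These conditions are linear and Galois invariant, so they commute with extension of scalars.
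\end{art}

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $m\ge1$ and $s\in H^0(mA)\otimes K_\omega$.
\begin{enumerate}
\item We have $\log|s_{p,\alpha}|\le\log\|s\|^0_\omega+O_S(m+|\alpha|)$. If $\Db$ is toroidal and $s\in V_m\otimes K_\omega$, then for all $w\in\sigma_p$,
\[
\log|s_{p,\alpha}|\le\log\|s\|_\omega+c(\omega)\big(\langle\alpha,w\rangle+m\Phi(w)\big)+O_S(m+|\alpha|).
\]
\item For each $x\in U^{\mathrm{an}}_\omega$ there are $p$ and $w\in\sigma_p$, independent of $m$ and $s$, such that $w=\bg_\omega(x)+O_S(1)$ and
\[
\log|s(x)|\le\log\|s\|_\omega^0-v_{p,w}(s)+O_S(m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use points with values in complete algebraically closed extensions of $K_\omega$ with value group $\R_{>0}$. Cover $X_{\Kb}$ by finitely many affine charts with \'etale coordinates $z$, such that each $B_i$ meeting a chart is defined there by one of the coordinates. We include the charts of \ref{art:strata}.

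Every point lies in a chart in which fixed generators of the coordinate ring have absolute value at most $e^{O_S(1)}$ (see \cite[\S2.2, \S2.6]{BG06}). On such bounded sets, $g_i=-\log|z_j|+O_S(1)$ if $z_j$ defines $B_i$, and $g_i=O_S(1)$ if $B_i$ misses the chart.

We claim that around such a point $x$, the map $z$ has an analytic inverse on an open polydisc of radius $\rho=e^{-O_S(1)}$, whose image is again bounded. Present the chart by equations $F_1(z,y)=\dots=F_n(z,y)=0$ in $z,y_1,\dots,y_n$, with $\partial F/\partial y$ invertible. Centre the variables at $x$ and multiply by $(\partial F/\partial y)(x)^{-1}$. The equations become $y=R(z,y)$. Here $R$ has bounded degree, its coefficients are at most $M=e^{O_S(1)}$, and each of its monomials is divisible by some $z_j$ or has degree $\ge2$ in $y$. Take $M\ge 1$, and enlarge it by a constant factor at the archimedean places. Then the iteration of $R$ converges for $|z|<M^{-2}$, with $|y|<M^{-1}$. This proves the claim.

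Put $\theta=2$ if $\omega$ is archimedean and $\theta=1$ otherwise. In the latter case, radius $\rho$ is understood as a limit of smaller radii.

(1) For $w'\in\sigma_p$, consider the torus $|z_j|=\theta^{-1}\rho e^{-w'_j}$ around $p$. On it $\bg=w'+O_S(1)$. Cauchy's inequality gives
\[
\log|s_{p,\alpha}|\le\log\sup|s|+\langle\alpha,w'\rangle+O_S(|\alpha|).
\]
Take $w'=0$ for the first claim and $w'=c(\omega)w$ for the second.

(2) Let $I$ be the set of boundary coordinates with $|z_i(x)|<\rho/\theta^2$. Put $w_i=\log(\rho/(\theta^2|z_i(x)|))$ for $i\in I$, and $w_i=0$ otherwise. Then $w=\bg(x)+O_S(1)$.

Freeze the other coordinates at their values at $x$, and let $|z_i|\le\rho/\theta$ for $i\in I$. The centre of this slice lies on a stratum; let $p$ be the chosen point of that stratum. On the slice, $s=\sum s_\alpha z_I^\alpha$, where $\alpha_i\ge-ma_i$ and $\langle\alpha,w\rangle\ge v_{p,w}(s)$ whenever $s_\alpha\ne0$. On the torus $|z_i|=\rho/\theta$ we have $\bg=O_S(1)$. By Cauchy's inequality,
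\[
|s_\alpha z_I(x)^\alpha|\le e^{O_S(m)}\|s\|^0_\omega\,e^{-\langle\alpha,w\rangle}\theta^{-\sum\alpha_i}.
\]
Sum over $\alpha$, or take the maximum if $\omega$ is non-archimedean.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $0\ne s\in H^0(mA)_{\Kb}$. Every vertex $\alpha$ of the Newton polyhedron $\mathrm{conv}(\supp_ps)+\R^d_{\ge0}$ satisfies $|\alpha|\le Cm$. Every monomial subspace of $H^0(mA)$ is $Cm$-controlled for the reference norms. If it lies in $V_m$, it is also $Cm$-controlled in $V_m$. The constant does not depend on $s$ or on the subspace.
\end{lemma}
\begin{proof}
The function $y=s/t_0^m$ is regular at $p$ and satisfies an irreducible equation $R(z,y)=0$. Intersect with a general line in the $z$-space at a general value of $y$. B\'ezout's inequality then gives $\deg_zR\le mA^d$. The non-zero polynomial $R(z,0)$ is a multiple of $y$ in the local ring at $p$.

A vertex of the Newton polyhedron of $y$ is the initial exponent of $y$ for some generic positive weight, and initial exponents add under multiplication. So the vertex is bounded coordinatewise by an exponent of $R(z,0)$. Since $t_0$ is a monomial times a unit at $p$, the first claim follows.

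The minimum defining $v_{p,w}(s)$ is attained at a vertex. So a monomial subspace is the common kernel of some of the maps $s\mapsto s_{p,\alpha}$ with $|\alpha|\le Cm$. Apply Lemmas \ref{lem:local}(1) and \ref{lem:forms}.
\end{proof}

\subsection{The reference norms}
Step 1 of the next proof adapts the argument of Demailly--Ein--Lazarsfeld \cite{DEL00} for Fujita approximation.

\begin{proposition}\label{prop:reference}
The spaces $W_m=H^0(mD)$, with the reference norms, form a uniformly integrable sequence.
\end{proposition}
\begin{proof}
By \cite[4.3.1]{BiC25}, applied to the graded algebra $W_\bullet$, the measures $m^{-d}\sum\delta_{\hmu_i(W_m)/m}$ converge weakly to a finite measure $\pi$ on $\R$. The section ring of $A$ is finitely generated, so $\hmu_{\min}(H^0(mA))\ge-Cm$. Since $W_m$ is monomial, Lemmas \ref{lem:subspace} and \ref{lem:monomial} give $\tau(W_m,Cm)=O(m^{d+1})$. Therefore
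\[
\Theta(T)=\int(-x-T)_+\,d\pi(x)
\]
is finite and tends to $0$ as $T\to\infty$.

Fix $h\ge1$ such that $(h-d)A-K_X$ is ample. Fix $e$ as in \eqref{eq:unit} for $N=hA+B$. Let $n\ge ek_0$. For each $m$ put $k=\lfloor m/n\rfloor$ and $m'=k(n+ek_0)\le2m$.

\medskip\noindent
Step 1: \emph{There is $T_n$ such that $s_0^{ek}W_m\subset F^{-T_nm'}W_{m'}$ for all large $m$.}

\smallskip
Let $\mathfrak a_l$ be the base ideal of $W_l\subset H^0(lA)$, and let $J=\mathcal J(\mathfrak a_\bullet^n)$ be the asymptotic multiplier ideal. By \cite[9.4.26, 11.1.19, 11.2.3]{Laz04}, the sheaf $J((n+h)A)$ is globally generated, and $\mathfrak a_m\subset J^k$.

Let $M$ be the globally generated divisor defined by $J((n+h)A)$ on the normalized blow-up of $J$. For large $m$ we have $k(n+h)\ge m$, so $W_m\subset H^0(kM)$.

The valuation $v_{p,w}$ has log discrepancy $\sum w_i$. By the definition of $J$ and by \eqref{eq:sections},
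\[
v_{p,w}(J)\ge n\big(\langle a,w\rangle-\Phi_0(w)\big)-\sum w_i .
\]
Hence $H^0(kM)\subset H^0(k(nD+hA+B))$, and so $s_0^{ek}H^0(kM)\subset W_{m'}$.

The algebra $\bigoplus_ks_0^{ek}H^0(kM)$ is finitely generated, and the norms are submultiplicative. So its $k$-th piece is spanned by vectors with $\int\log\|s\|^0_\omega\,d\nu\le T_nm'$.

\medskip\noindent
Step 2: \emph{For $s\in W_m\otimes K_\omega$ we have $\log\|s\|^0_\omega\le\log\|s_0^{ek}s\|^0_\omega+O_S(m)$, uniformly in $n$. The second norm is taken in degree $m'$.}

\smallskip
Apply Lemma \ref{lem:local}(2) to $s_0^{ek}s$ at a point $x$. Since $s_0$ is a unit on $U$, we have $\log|s_0(x)|=-v_{p,w}(s_0)+O_S(1)$. Moreover
\[
-v_{p,w}(s)\le m\langle a,w\rangle=mg_A(x)+O_S(m).
\]
The claim follows.

\medskip\noindent
Step 3: \emph{Conclusion.}

\smallskip
The slopes of $F=F^{-T_nm'}W_{m'}$ are slopes of $W_{m'}$ which are at least $-T_nm'$. Weak convergence therefore gives $\tau(F,Tm')\le(\Theta(T)+o(1))m'^{\,d+1}$.

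The subspace $s_0^{ek}W_m$ is monomial, and its codimension in $F$ is at most $\dim W_{m'}-\dim W_m$. Put $\beta=1+ek_0/n=\lim m'/m$. By Step 2 and Lemmas \ref{lem:subspace} and \ref{lem:monomial},
\[
\limsup_m\frac{\tau(W_m,(2T+C)m)}{m^{d+1}}\le\beta^{d+1}\Theta(T)+(C+T)\,\beta\,\upsilon\,(\beta^d-1),
\]
with $C$ independent of $n$. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{The singular norms}
Put $E_m=H^0(mD-Z)\subset V_m$. Choose $k$ with $H^0(kD-Z)\ne0$. Then $H^0((m-jk)D)$ embeds in $H^0(mD-jZ)$. So Theorem \ref{thm:rate} and \ref{facts:V}(1) give
\begin{equation}\label{eq:codim}
\dim W_m-\dim H^0(mD-jZ)\le Cjm^{d-1}\qquad(j\ge1).
\end{equation}
For $t\ge0$ let
\[
P_{p,t}=\{x\in\R^d:\langle x,w\rangle+\Phi(w)\ge-t\ \text{for all }w\in\sigma_p\}.
\]
This set is non-empty, closed and convex. It is stable under increasing the boundary coordinates and under arbitrary changes of the others. Let $E_m(t)$ be the space of $s\in E_m$ with $\supp_p(s)\subset mP_{p,t}$ for all $p$. Let $n_m(t)$ be its codimension in $E_m$.

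\begin{proposition}\label{prop:count}
For all $m\ge1$ and $t\ge0$,
\[
n_m(t)\le
\begin{cases}
Cm^d\,\vol_{\R^d}\{G\le C-t\}&\text{in case \textup{(1)}},\\
Cm^d\,\vol_{\R}\{\epsilon>0:\psi^*(\epsilon)>t\}&\text{in case \textup{(2)}}.
\end{cases}
\]
\end{proposition}
\begin{proof}
In case (2), \eqref{eq:sections} shows that $H^0(mD-jZ)\subset E_m(t)$ if $\psi^*(j/m)\le t$. Let $j\ge1$ be minimal with this property. If $j=1$, then $n_m(t)=0$. Otherwise $\psi^*>t$ on $(0,j/(2m)]$, and \eqref{eq:codim} gives the claim.

In case (1), fix $p$ and write $P=P_{p,t}$. Let $N$ be the codimension in $E_{m,\Kb}$ of the subspace $\{\supp_p\subset mP\}$. It suffices to bound $N$. We do so by passing to high powers of sections.

\medskip\noindent
Step 1: \emph{There is $C_3$, independent of $l$ and $t$, such that every element of $F^{(C_3-t)l}V_l$ has support in $lP$.}

\smallskip
Suppose that a subspace $E'\subset V_l$ contains a section whose support is not in $lP$. Then some vertex $\alpha$ of its Newton polyhedron lies outside $lP$, and $|\alpha|\le Cl$ by Lemma \ref{lem:monomial}. By Lemma \ref{lem:local}(1), the map $s\mapsto s_{p,\alpha}$ has logarithmic norm at most $-c(\omega)tl+O_S(l)$. By Lemma \ref{lem:forms}, $\hmu_{\min}(E')\le(C-t)l$. Take $C_3>C$.

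\medskip\noindent
Step 2: \emph{Fix an integer $\kappa$ with $\kappa Z\ge dA+B$, and let $l=\kappa nm$. Then $\{\supp_p\subset lP\}$ has codimension at least $n^dN$ in $V_{l,\Kb}$.}

\smallskip
Order $\R^d$ totally as follows: $x\prec y$ if $x$ is farther from $mP$ than $y$ is, or if the distances agree and $x$ is lexicographically smaller. This order refines the coordinatewise order. So, by Dickson's lemma, every translate of a non-empty support has a least element. The distance to $mP$ is a convex function. Therefore
\begin{equation}\label{eq:order}
y_1,\dots,y_q\succeq x,\ \text{not all equal to }x\quad\Longrightarrow\quad\frac1q\sum y_i\succ x .
\end{equation}

Write $t_0=z^{-a}\cdot(\text{unit})$ at $p$. For $\beta\in\{0,\dots,n-1\}^d$ put
\[
u_\beta=t_0^{dn}z^\beta\in H^0(dnA)_{\Kb},\qquad b_\beta=\frac{\beta-dna}{\kappa n}.
\]
The boundary coordinates of $b_\beta$ are negative.

By Gaussian elimination, $E_{m,\Kb}$ has a basis $(s_i)$, depending on $\beta$, for which the least elements $x_i$ of $\supp_p(s_i)+b_\beta$ are distinct. If $x_i\in mP$, then $\supp_p(s_i)+b_\beta\subset mP$, and so $\supp_p(s_i)\subset mP$. Hence at least $N$ of the $x_i$ lie outside $mP$.

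For these $i$, consider
\[
s_i^{\kappa n}u_\beta\in H^0(lD-nB)_{\Kb}\subset V_{l,\Kb}.
\]
By \eqref{eq:order}, the least element of $\frac1{\kappa n}\supp_p(s_i^{\kappa n}u_\beta)$ is $x_i$. Since $\kappa nx_i\equiv\beta\pmod n$, these least elements are distinct for distinct pairs $(\beta,i)$. So every non-trivial linear combination of these sections has an exponent outside $lP$. There are at least $n^dN$ such sections.

\medskip\noindent
Step 3: \emph{Conclusion.}

\smallskip
By Steps 1 and 2, at least $n^dN$ slopes of $V_l$ are $\le(C_3-t)l$. Divide by $l^d$ and let $n\to\infty$. By \ref{facts:V}(4),
\[
N\le(\kappa m)^d\,\vol_{\R^d}\{G\le C_3-t\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
The subspace $E_m$ is monomial, and by \eqref{eq:codim} it has codimension $O(m^{d-1})$ in $W_m$. So Proposition \ref{prop:criterion} applies to it. In case (1) we may therefore assume that $G$ is integrable. In both cases, Proposition \ref{prop:count} and \eqref{eq:energy} then give $n_m(t)\le m^d\vartheta(t)$, with $\vartheta$ integrable on $[0,\infty)$. In particular the filtration $E_m(t)$ is exhaustive.

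Let $s\in E_m(t)\otimes K_\omega$. For all $p$ and $w\in\sigma_p$,
\[
v_{p,w}(s)+m\Phi_{c(\omega)}(w)\ge-c(\omega)tm .
\]
This follows from the definition of $E_m(t)$ by homogeneity if $c(\omega)>0$, and from \eqref{eq:sections} if $c(\omega)=0$. The functions $\Phi_{c(\omega)}$ share a Lipschitz constant. So Lemma \ref{lem:local}(2) and \eqref{eq:lower} give
\[
\log\|s\|_\omega\le\log\|s\|^0_\omega+c(\omega)tm+O_S(m).
\]
Let $E_m^0$ denote $E_m$ with the reference norms. By Lemma \ref{lem:change},
\[
\tau\big(E_m,(2T+C)m\big)\le\tau(E_m^0,Tm)+m^{d+1}\int_T^\infty\vartheta(t)\,dt+O(m^d\log m).
\]
The sequence $(E_m^0)$ is uniformly integrable by Proposition \ref{prop:reference} and Lemma \ref{lem:subspace}. Hence so is $(E_m)$, and Proposition \ref{prop:criterion} gives the formula for $E_m$.

Finally, suppose that $\hmu_{\min}(V_m)\ge-o(m^2)$. The quotient $V_m/E_m$ has rank $O(m^{d-1})$, so $\dg V_m\ge\dg E_m-o(m^{d+1})$. Together with the inequality $\volchi(\Db)\le(d+1)!\int G$ of \cite[Theorem 4.3.2]{BiC25}, this proves \eqref{HS}.
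\end{proof}

\begin{remark}
For the full space $V_m$, some extra condition is needed even in the toric case. On $\mathbb A^1_\Q$, let $\alpha>0$ be a Liouville number and put
\[
g_p=\alpha\log^+|x|_p,\qquad g_\infty=\sup_{0\le\lambda<\alpha}\big(\lambda\log^+|x|-(\alpha-\lambda)^{-1/2}\big).
\]
Both cases of Theorem \ref{thm:toroidal} apply, the second with $\psi(t)$ of order $t^{1/3}$, and $G$ is integrable. Legendre duality and Cauchy's inequality give
\[
\dg V_m=-m\sum_{0\le j<m\alpha}(\alpha-j/m)^{-1/2}+O(m\log m).
\]
Hence $\liminf\dg V_m/m^2=-\infty$.
\end{remark}

\end{document}
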